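\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MS}{\mathbb{P}}
\newcommand{\mzv}{\mathcal{Z}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
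\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Zdeg}{\mathrm{Z}^{\deg}}

\title[Partitions and the expansion at $q=1$]{Partitions, Multiple Zeta Values and the expansion at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $q$-bracket of every polynomial function on partitions has a complete asymptotic expansion as $q\to1$ whose coefficients are multiple zeta values. For monomials we compute the leading term and bound the weight of every coefficient by the degree, which removes the uniqueness hypothesis from a theorem of Bachmann and van Ittersum. We then describe the possible cancellations between monomials: any finite part of the expansion can be prescribed, and the whole expansion vanishes if and only if the $q$-bracket is divisible by the cusp form~$\Delta$ in the algebra of $q$-analogues of multiple zeta values.
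\end{abstract}

\maketitle

\section{Introduction}
This note is about the behaviour at $q=1$ of the $q$-series attached to polynomial functions on partitions. These series span the algebra of $q$-analogues of multiple zeta values \cite{BK2}. Bachmann and van Ittersum \cite{BI} computed their order of growth for monomials and, under a further hypothesis, identified the corresponding limit. We will replace the limit by the complete asymptotic expansion, and determine which initial terms can occur and which series have expansion zero.

For a $\Q$-valued function $f$ on the set of partitions, the \emph{$q$-bracket} and the \emph{degree} are
\[
\langle f\rangle_q:=\frac{\sum_\lambda f(\lambda)\,q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}},\qquad
\deg f:=\inf\bigl\{a\in\R\mid \lim_{q\to1}(1-q)^a\langle f\rangle_q\text{ exists in }\R\bigr\},
\]
where $0<q<1$. The value of this limit at $a=\deg f$ is denoted by $\Zdeg(f)$. Let $\mzv_{\le k}$ be the $\Q$-span of $1$ and the multiple zeta values
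\[
\zeta(k_1,\dots,k_r):=\sum_{m_1>\dots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1\ge2,\ k_i\ge1)
\]
with $k_1+\dots+k_r\le k$, and let $\mzv=\bigcup_k\mzv_{\le k}$. We use the notation $\zeta(k_1,\dots,k_r)$ for all integers $k_i$ for which the sum converges. The ring of quasimodular forms is $\QM=\Q[G_2,G_4,G_6]$, where $G_k=-\frac{B_k}{2\,k!}+\frac1{(k-1)!}\sum_{m,n\ge1}n^{k-1}q^{mn}$. It contains $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$.

\subsection*{Polynomial functions on partitions}
Write $r_m(\lambda)$ for the multiplicity of the part $m$ in $\lambda$. Following \cite{BI}, a polynomial $P\in\Q[x_1,\dots,x_r,y_1,\dots,y_r]$ defines the function
\[
\Psi(P):\lambda\mapsto\sum_{m_1>\dots>m_r>0}\ \sum_{1\le n_i\le r_{m_i}(\lambda)}P(m_1,\dots,m_r,n_1,\dots,n_r),
\]
which satisfies
\begin{equation}\label{eq:qb}
\langle\Psi(P)\rangle_q=\sum_{\substack{m_1>\dots>m_r>0\\ n_1,\dots,n_r>0}}P(m_1,\dots,m_r,n_1,\dots,n_r)\,q^{m_1n_1+\dots+m_rn_r}.
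\end{equation}
Let $\MS$ be the span of all $\Psi(P)$ with $r\ge0$, and $\MS_{\le k}$ the span of those of \emph{weight} $\deg P+r\le k$. The spaces $\mzv_{q,\le k}:=\langle\MS_{\le k}\rangle_q$ make $\mzv_q:=\langle\MS\rangle_q$ into a filtered algebra, which contains $\QM$ and is closed under $D=q\frac{d}{dq}$ (see \cite[Sections~3 and~4.2]{BI}).

Consider a monomial $f=\Psi(\prod_{i=1}^rx_i^{d_i}y_i^{l_i})$ with $r\ge1$, and set
\[
w_j:=\sum_{i\le j}(d_i+1)+\sum_{i>j}(l_i+1)\quad(0\le j\le r),\qquad w:=\max_jw_j .
\]
By \cite[Theorem~1.2]{BI} one has $\deg f=w$, and $\Zdeg(f)\in\mzv_{\le w}$ provided that the maximum is attained only once. Our first result needs no such hypothesis and covers all orders. With $\gamma$ denoting Euler's constant, we put
\[
q=e^{-t},\qquad T=\gamma-\log t,\qquad \mzv[T]_{\le k}:=\sum_{j=0}^k\mzv_{\le k-j}\,T^j,
\]
and $\phi_i(x):=x^{d_i}\sum_{n\ge1}n^{l_i}e^{-nx}$.

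\begin{theorem}\label{thm:mono}
Let $f$ be a monomial as above, and let $a=j_0<\dots<j_p=b$ be the indices $j$ with $w_j=w$.
\begin{enumerate}[{\upshape(i)},leftmargin=*]
\item There is an asymptotic expansion
\[
\langle f\rangle_q\sim\sum_{n\ge-w}c_n(T)\,t^n\quad(t\to0^+),\qquad\text{with }c_n\in\mzv[T]_{\le w}\text{ for all }n.
\]
\item The polynomial $c_{-w}$ has degree exactly $p$. Its leading coefficient is
\begin{equation}\label{eq:lead}
\frac{I}{p!}\ \prod_{i>a}l_i!\prod_{\substack{a<j<b\\ w_j<w}}\frac1{w-w_j}\cdot\zeta(l_{b+1}-d_{b+1}+1,\dots,l_r-d_r+1),
\end{equation}
where $I=\int_{\xi_1>\dots>\xi_a>0}\prod_{i\le a}\phi_i(\xi_i)\,d\xi_i$. Here $I=1$ if $a=0$, and the last factor is $1$ if $b=r$.
\end{enumerate}
\end{theorem}

For example, $f=\Psi(x_1y_2^2x_3^2y_4^2)$ with $r=4$ has $(w_0,\dots,w_4)=(8,9,7,9,7)$, and its $q$-bracket is asymptotic to $2\zeta(2)\zeta(3)\,t^{-9}\log\frac1t$.

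\subsection*{The expansion map}
In a linear combination of monomials any number of terms may cancel. By Theorem~\ref{thm:mono}, taking the asymptotic expansion defines an algebra homomorphism
\[
\As:\mzv_q\longrightarrow\mzv[T]\ls{t},
\]
and $-\deg f$ is the order in $t$ of $\As\langle f\rangle_q$. The main result describes this map.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[{\upshape(i)},leftmargin=*]
\item The kernel of $\As$ is $\Delta\mzv_q$. More precisely, $f\in\MS_{\le k}$ has degree $-\infty$ if and only if $\langle f\rangle_q\in\Delta\,\mzv_{q,\le k-12}$.
\item The image of $\As$ is dense in $\mzv[T]\ls{t}$ for the $t$-adic topology.
\end{enumerate}
\end{theorem}

Thus $\mzv[T]\ls{t}$ is the completion of $\mzv_q/\Delta\mzv_q$ with respect to the degree, and a $q$-analogue of weight at most $11$ is determined by its expansion at $q=1$. As the degree of a monomial is at most its weight, the two theorems give the following extension of \cite[Theorem~1.2]{BI} to all of $\MS$.

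\begin{corollary}\label{cor:main}
Let $f\in\MS_{\le k}$ with $\langle f\rangle_q\notin\Delta\mzv_q$. Then $\deg f$ is an integer $\le k$, and there are $0\le p\le k$ and a non-zero $c\in\mzv_{\le k-p}$ such that
\[
\lim_{q\to1}\frac{(1-q)^{\deg f}\langle f\rangle_q}{|\log(1-q)|^{p}}=c .
\]
Conversely, every triple in $\Z\times\Z_{\ge0}\times(\mzv\setminus\{0\})$ occurs as $(\deg f,p,c)$ for some $f\in\MS$.
\end{corollary}

In particular, $\Zdeg(f)\in\mzv_{\le k}$ whenever it is finite. Negative degrees occur, and there is an $f$ with $\deg f=0$ and $\Zdeg(f)=\zeta(2)$. So for general $f$ one cannot replace $\mzv_{\le k}$ by $\mzv_{\le\deg f}$.

Complete expansions were known for quasimodular forms \cite[Section~9]{CMZ} and for $r=1$ (see \cite{Za,DK}). For larger $r$, the closest results we know besides \cite{BI} concern the first terms for the brackets of \cite{BK} (see also \cite{Zu}).

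Theorem~\ref{thm:mono} is proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:image}. In Section~\ref{sec:mod} we obtain a transformation law for $\mzv_q$ under $\tau\mapsto-1/\tau$. For $r=1$ this is the continuation of the period functions of Eisenstein series \cite{LZ,BC}. The proof is a non-commutative version of Shintani's product formula for the double sine function \cite{Sh}, and uses contour integrals of the kind introduced by Kato and Takeyama \cite{KT,T}. From this law we deduce Theorem~\ref{thm:main}(i) in Section~\ref{sec:kernel}. The guiding idea there, that Stokes matrices preserve algebraic relations between formal series, is due to Ramis. Sections~\ref{sec:mod} and~\ref{sec:kernel} use the recent theorem of Hirose, Maesaka and Watanabe \cite{HMW}, recalled as Theorem~\ref{thm:HMW}.

\section{From partitions to asymptotic expansions}\label{sec:exp}
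\subsection{Polylogarithms and truncated sums}
For $\bk=(k_1,\dots,k_s)$ write $|\bk|=\sum k_i$, and let
\[
\Lambda_\bk(x):=\sum_{m_1>\dots>m_s>0}\frac{e^{-m_1x}}{m_1^{k_1}\cdots m_s^{k_s}},\qquad
\zeta_N(\bk):=\sum_{N\ge m_1>\dots>m_s>0}\frac1{m_1^{k_1}\cdots m_s^{k_s}},
\]
both equal to $1$ for $s=0$. Put $\ell=\gamma+\log N$. If all $k_i\ge1$, then by \cite[Section~2]{IKZ} there are $P_1,P_2\in\mzv[T]_{\le|\bk|}$ with
\begin{equation}\label{eq:IKZ}
\Lambda_\bk(x)=P_1(-\log x)+o(1),\qquad \zeta_N(\bk)=P_2(\ell)+o(1)
\end{equation}
as $x\to0^+$ and $N\to\infty$ respectively.

\begin{definition}
Let $\psi(x)=1/(e^x-1)$. Denote by $\cV_k$ the $\Q$-span of the functions $x^i\psi^j\Lambda_\bk$, where $i,j\ge0$, the entries of $\bk$ are positive, $i+|\bk|\le k$ and $j+|\bk|\ge1$.
\end{definition}

As $\phi_i\in x^{d_i}\psi\,\Q[\psi]$, we have $\phi_i\in\cV_{d_i}$ and $\phi_i\cV_k\subset\cV_{k+d_i}$.

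\begin{lemma}\label{lem:V}
Let $G\in\cV_k$.
\begin{enumerate}[{\upshape(i)},leftmargin=*]
\item We have $G'\in\cV_k$ and $\int_x^\infty G\in\cV_{k+1}$.
\item Near $x=0$ we have $G=\sum_{j=0}^kg_j(x)\log^jx$, where $g_j$ is a convergent Laurent series with coefficients in $\mzv_{\le k-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\psi'=-\psi-\psi^2$. Moreover, $-\Lambda'_{k_1,\dots,k_s}$ equals $\Lambda_{k_1-1,k_2,\dots,k_s}$ if $k_1>1$ and $\psi\Lambda_{k_2,\dots,k_s}$ if $k_1=1$. Hence $G'\in\cV_k$. Now let $G=x^i\psi^j\Lambda_\bk$. If $j\le1$, then $\psi^j\Lambda_\bk=-\Lambda'_{\bk^+}$ for an index with $|\bk^+|=|\bk|+1$, and we integrate by parts and induct on $i$. If $j\ge2$, we write $\psi^j=-\psi^{j-1}-(\psi^{j-1})'/(j-1)$ and integrate by parts. In the remaining integrands the pair $(i+|\bk|,j)$ is lexicographically smaller, which proves~(i).

It suffices to prove (ii) for $G=\Lambda_\bk$ and $k=|\bk|$. By induction, $G'$ has such an expansion with $k-1$ in place of $k$. Termwise integration gives the claim up to an additive constant, and this constant lies in $\mzv_{\le k}$ by~\eqref{eq:IKZ}.
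\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\bk\in\Z^s$ and $k=\sum_i\max(k_i,0)$. Then $\zeta_N(\bk)$ has an asymptotic expansion in decreasing integral powers of $N$ with coefficients in $\mzv[\ell]_{\le k}$.
\end{lemma}
\begin{proof}
We induct on $s$. If some $k_i\le0$, then the sum over $m_i$ is a polynomial over $\Q$ in its two limits of summation. This lowers $s$ without increasing $k$. Otherwise, write $\zeta_N(\bk)=\sum_{m\le N}m^{-k_1}\zeta_{m-1}(k_2,\dots,k_s)$. The summand has an expansion with coefficients in $\mzv[\gamma+\log m]_{\le k-1}$. By Euler--Maclaurin, $\sum_{m\le N}m^{-n}(\gamma+\log m)^j$ is asymptotic to a constant plus a series over $\Q$ in the $N^{-n'}\ell^{j'}$ with $j'\le j+1$. The claim follows up to an additive constant, which lies in $\mzv_{\le k}$ by~\eqref{eq:IKZ}.
\end{proof}

\subsection{Existence of the expansion}
Let $f$ be as in Theorem~\ref{thm:mono}. By~\eqref{eq:qb},
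\[
S(t):=t^{d_1+\dots+d_r}\langle f\rangle_q=\sum_{m_1>\dots>m_r>0}\ \prod_{i=1}^r\phi_i(m_it).
\]

\begin{proposition}\label{prop:exist}
The function $S(t)$ is asymptotic to a Laurent series in $t$ with coefficients in $\mzv[T]_{\le w}$.
\end{proposition}
\begin{proof}
Let $N$ be an integer with $t^{-1/2}\le N\le t^{-2/3}$. We say that a function of $(t,N)$ has \emph{type} $k$ if, for every $K$, it equals $\Pi+O(t^K)$ uniformly in this range, where $\Pi$ is a Laurent polynomial in $t$ and $N$ with coefficients in $\sum_{i,j}\mzv_{\le k-i-j}T^i\ell^j$. Types add under multiplication. Cutting the sum at $N$ gives
\[
S(t)=\sum_{j=0}^rS_j(Nt,t)\sum_{N\ge m_{j+1}>\dots>m_r>0}\ \prod_{i>j}\phi_i(m_it),
\]
where $S_0=1$ and $S_j(x,t)=\sum_{m\ge1}\phi_j(x+mt)\,S_{j-1}(x+mt,t)$.

In the inner sum we have $t\le m_it\le t^{1/3}$. Up to $O(t^K)$, we can therefore replace each $\phi_i$ by a truncation of its Laurent series, which has rational coefficients and a pole of order at most $l_i+1$. By Lemma~\ref{lem:trunc}, the inner sum has type $\sum_{i>j}(l_i+1)$.

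For $G\in\cV_k$ and $n\ge1$, the Euler--Maclaurin formula reads
\[
\sum_{m\ge1}G(x+mt)=\frac1t\int_x^\infty G+\sum_{i=0}^{n-1}\frac{\zeta(-i)}{i!}t^iG^{(i)}(x)+O\Bigl(t^{n-1}\int_x^\infty|G^{(n)}|\Bigr).
\]
Here $G^{(n)}(x)=O(x^{-C-n}e^{-x/2})$ with $C\ge0$ independent of $n$. So for $x\ge\sqrt t$ the remainder is $O(t^{(n-C)/2-1}e^{-x/2})$. Put $\kappa_j=\sum_{i\le j}(d_i+1)$. By Lemma~\ref{lem:V}(i) and induction on $j\ge1$, for every $K$ we get
\[
S_j(x,t)\in\cV_{\kappa_j}[t,t^{-1}]+O(t^Ke^{-x/2})\qquad(x\ge\sqrt t),
\]
because each step of the recursion multiplies the previous error by at most a fixed power of $1/t$. Since $\sqrt t\le Nt\le t^{1/3}$ and $\log(Nt)=\ell-T$, Lemma~\ref{lem:V}(ii) shows that $S_j(Nt,t)$ has type $\kappa_j$. Hence the $j$-th term above has type $w_j$, and $S(t)$ has type~$w$.

It remains to eliminate $N$. Fix an integer $K$ and write $S(t)=\sum c_{\alpha,\beta}(T,\ell)\,t^\alpha N^\beta+O(t^K)$. Put $u=N\sqrt t$. As long as $u\ge1$ stays bounded,
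\[
S(t)=\sum_{n<2K}t^{n/2}\sum_{2\alpha-\beta=n}c_{\alpha,\beta}\bigl(T,\tfrac{T+\gamma}2+\log u\bigr)\,u^\beta+o(t^{K-1/2}).
\]
Take $t=m^{-2}$ and $N=um$, with a fixed positive integer $u$ and $m\to\infty$. The left-hand side does not depend on $u$, so neither does any of the inner sums, regarded as a polynomial in $T$. The functions $u^\beta\log^ju$ are linearly independent on the positive integers. Hence, for $2\alpha-\beta<2K$, the polynomial $c_{\alpha,\beta}$ vanishes if $\beta\ne0$ and does not involve $\ell$ if $\beta=0$. For arbitrary $t$ we now take $N=\lceil t^{-1/2}\rceil$ and obtain $S(t)=\sum_{\alpha<K}c_{\alpha,0}(T)\,t^\alpha+o(t^{K-1/2})$.
\end{proof}

\subsection{The leading term}
\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $L=\log\frac1t$. The number~\eqref{eq:lead} is positive. By Proposition~\ref{prop:exist}, it suffices to show that it is finite and is the limit of $t^wL^{-p}\langle f\rangle_q$.

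Put $\delta_i=d_i-l_i=w_i-w_{i-1}$ and $\chi_i(x)=x^{1-\delta_i}\phi_i(x)$. Then $\chi_i(x)=O(e^{-x/2})$ on $(0,\infty)$, and $\chi_i(x)\to l_i!$ as $x\to0$. Using $w_a=w_b=w$, we find
\[
t^w\langle f\rangle_q=\sum_{m_1>\dots>m_r>0}\ \prod_{i\le a}(m_it)^{\delta_i}\prod_{a<j<b}\Bigl(\frac{m_j}{m_{j+1}}\Bigr)^{w_j-w}\prod_{i>b}m_i^{\delta_i}\ \prod_{i=1}^r\frac{\chi_i(m_it)}{m_i}.
\]
For $i\le b$ we write $m_i=\lfloor\mu_i\rfloor$ and replace the sum over $m_i$ by an integral over $\mu_i\ge1$. As new coordinates we take
\begin{gather*}
\xi_i=\mu_it\quad(i\le a),\qquad v_s=L^{-1}\log\mu_{j_s}\quad(1\le s\le p),\\
u_j=\log(\mu_j/\mu_{j+1})\quad(a<j<b,\ w_j<w).
\end{gather*}
Then $\prod_{i\le b}\frac{d\mu_i}{\mu_i}=L^p\prod\frac{d\xi_i}{\xi_i}\prod dv_s\prod du_j$. So $t^wL^{-p}\langle f\rangle_q$ is the integral of a function $F_t$ over
\[
\xi_1>\dots>\xi_a>0,\quad v_1>\dots>v_p>0,\quad u_j>0,\quad m_{b+1}>\dots>m_r>0,
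\]
with respect to $\prod\frac{d\xi_i}{\xi_i}\prod dv_s\prod du_j$ and counting measure. Here $F_t$ is $\mu_1\cdots\mu_b$ times the summand above if $m_1>\dots>m_r>0$, and zero otherwise.

We have $\mu_i/2\le m_i\le\mu_i$, and $\mu_{j_s}t\ge e^{v_s-1}$ if $v_s,L\ge1$. Therefore, uniformly for $L\ge1$,
\[
F_t=O\Bigl(\prod_{i\le a}\xi_i^{\delta_i}e^{-\xi_i/4}\ \prod_se^{-v_s}\ \prod_je^{-(w-w_j)u_j}\ \prod_{i>b}m_i^{\delta_i-1}\Bigr).
\]
This majorant is integrable, since $\delta_i+\dots+\delta_a>0$ for $i\le a$ and $\delta_{b+1}+\dots+\delta_i<0$ for $i>b$. Let $t\to0$. If some $v_s>1$, then $F_t\to0$. If all $v_s<1$, then eventually $m_1>\dots>m_r$. Moreover, $m_i/\mu_i\to1$ for $i\le b$ and $m_it\to0$ for $i>a$, so that
\[
F_t\to\prod_{i\le a}\xi_i\phi_i(\xi_i)\ \prod_je^{-(w-w_j)u_j}\ \prod_{i>b}m_i^{\delta_i-1}\ \prod_{i>a}l_i!\,.
\]
The simplex $1>v_1>\dots>v_p>0$ has volume $1/p!$, and dominated convergence gives~\eqref{eq:lead}.
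\end{proof}

\section{The image of the expansion map}\label{sec:image}
Let $D$ act on Laurent series by $Dt=-1$ and $DT=1/t$. It commutes with $\As$, because the expansion of $DF$ can be integrated termwise. We need the classical expansions (see \cite{Za})
\begin{equation}\label{eq:eis}
\As(G_2)=\frac{\zeta(2)}{t^2}-\frac1{2t},\qquad \As(G_4)=\frac{\zeta(4)}{t^4},\qquad \As(G_6)=\frac{\zeta(6)}{t^6},
\end{equation}
\[
\eta:=\As\Bigl(\sum_{m,n\ge1}q^{mn}\Bigr)=\frac Tt+\frac14+\sum_{n\ge1\text{ odd}}\beta_nt^n,\qquad\beta_n=-\frac{\zeta(-n)^2}{n!}\in\Q^\times .
\]
Given a commutative $\Q$-algebra $R$ and a $\Q$-subalgebra $\cC\subset R[T]\ls{t}$, let $\cC_n$ be the space of all $c\in R[T]$ such that $\cC$ contains an element $ct^n+(\text{higher powers of }t)$. If $1\in\cC_1\cap\cC_{-1}$, then every $\cC_n$ equals the algebra $\cC_0$. In that case $\cC$ is dense as soon as $\cC_0=R[T]$.

\begin{lemma}\label{lem:dense}
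Let $R=\Q[\epsilon]/(\epsilon^2)$, or let $R=\Q$ and $\epsilon=0$. A $\Q$-subalgebra $\cC$ of $R[T]\ls{t}$ which is closed under $D$ and contains $1/t$ and $\eta+\epsilon D\eta$ is dense.
\end{lemma}
\begin{proof}
Put $\vartheta=-tD$, so that $\vartheta t^n=nt^n$ and $(\vartheta-n)Tt^n=-t^n$. For $P\in\Q[X]$ of degree $m$, the operator $t^{-m}P(\vartheta)$ is a $\Q$-linear combination of the $t^{j-m}D^j$ with $0\le j\le m$, so it preserves $\cC$. We apply three such operators to
\[
\eta+\epsilon D\eta=\epsilon\,\frac{T+1}{t^2}+\frac Tt+\frac14+\sum_{n\ge1\text{ odd}}\beta_n\,(t^n-n\epsilon\,t^{n-1}).
\]
For $P=(X+2)^2(X+1)^2\prod_{j=0}^5(X-2j)$, the result is $\beta_{11}P(11)\,t$ modulo $\Q[1/t]$ and higher powers of $t$. Hence $1\in\cC_1$. The choice $P=(X+2)^2$ gives $T-2\in\cC_{-3}$, and $P=(X+2)^2(X+1)^2X(X-1)$ gives $\epsilon\in\cC_{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(ii)}]
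Let $\epsilon=2\zeta(2)$, a transcendental number, and put $\xi=\epsilon/t^2$. Let $\cC\subset\Q[\epsilon,T]\ls{t}$ be the algebra generated by $\As(\QM)$ and all $D^n\eta$. It is closed under $D$, and by~\eqref{eq:eis} it contains $1/t-\xi$, $\xi^2$ and $\xi^3$. Hence it contains $\xi^j\,\Q[1/t,\eta,D\eta,\dots]$ for every $j\ge2$. By Lemma~\ref{lem:dense} with $R=\Q$, the closure of $\cC$ contains $\epsilon^2\,\Q[\epsilon,T]\ls{t}$.

Modulo $\epsilon^2$, the map $1+\epsilon D$ is a bicontinuous ring automorphism commuting with $D$. It sends $1/t-\xi$ to $1/t$, and $\eta$ to $\eta+\epsilon D\eta$. By the other case of the lemma, $\cC$ is dense modulo $\epsilon^2$. Therefore $\cC$ is dense in $\Q[\epsilon,T]\ls{t}$.

It follows that the spaces $\As(\mzv_q)_n$ all coincide and form an algebra containing $T$. This algebra contains every $\zeta(k_1,\dots,k_r)$, by Theorem~\ref{thm:mono} with $d_i=0$ and $l_i=k_i-1$.
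\end{proof}

\section{A modular transformation law}\label{sec:mod}
For $k\ge1$ let $\psi_k(z)=\frac1{(k-1)!}\sum_{n\ge1}n^{k-1}e^{2\pi inz}$, continued to a rational function of $e^{2\pi iz}$. We identify a meromorphic function of $z$ with its Laurent series in $x=-2\pi iz$. Then $\psi_k\in x^{-k}+\Q[[x]]$ and $\frac{d}{dx}\psi_k=-k\psi_{k+1}$. From now on $q=e^{2\pi i\tau}$, and $\HH$ is the upper half plane. The \emph{brackets} of \cite{BK} are the $q$-series
\[
[k_1,\dots,k_r]:=\sum_{m_1>\dots>m_r>0}\psi_{k_1}(m_1\tau)\cdots\psi_{k_r}(m_r\tau).
\]
The following is a consequence of \cite[Theorem~1.1]{HMW}. The bound on the weight is recorded in \cite[Theorem~1.5]{I}.

\begin{theorem}[Hirose--Maesaka--Watanabe]\label{thm:HMW}
The space $\mzv_{q,\le k}$ is spanned by $1$ and the brackets with $k_1+\dots+k_r\le k$.
\end{theorem}

\subsection{Algebraic setup}
Consider words $v$ in non-commuting letters $e_1,e_2,\dots$, where $\wt(e_k)=k$. We work in the ring of formal sums $Y=\sum_vY_v\,v$ with central coefficients $Y_v\in\C\ls{x}$. Let $\cL$ be the multiplicative group of those $Y$ with $Y_\emptyset=1$ and $Y_v\in\C[[x]]$ for all $v$, and put
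\[
E(z):=1+\sum_{k\ge1}\psi_k(z)\,e_k .
\]
A \emph{substitution with multiplier} $\omega\in\C^\times$ is an automorphism $\theta$ of this ring given by $x\mapsto\omega x$ and $e_k\mapsto\omega^ke_k+\cdots$, where the dots stand for a formal $\C$-linear combination of words of weight $>k$.

\begin{definition}
Let $\cG$ be the set of pairs $g=(\theta,B)$, consisting of a substitution $\theta$ and an element $B\in\cL$, such that $\theta(E)\in BE\cL$. We put $gY:=\theta(Y)B$.
\end{definition}

The set $\cG$ is a group with product $(\theta,B)(\theta',B')=(\theta\theta',\theta(B')B)$, and $Y\mapsto gY$ is a left action preserving $\cL$ and $\cL E^{-1}$. The product is of the same shape as Ihara's, whose dual, Goncharov's coproduct, governs the Fourier expansion of multiple Eisenstein series \cite{BT}.

\begin{lemma}\label{lem:trans}
Let $Y,Y'$ both lie in $\cL$ or both lie in $\cL E^{-1}$, and let $\omega\in\C^\times$. There is a unique $g=(\theta,B)\in\cG$ with multiplier $\omega$ such that $gY=Y'$. Each coefficient of $B$ and of the $\theta(e_k)$ is a polynomial over $\Q$ in $\omega^{\pm1}$ and the coefficients of $Y$ and $Y'$.
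\end{lemma}
\begin{proof}
Necessarily $B=\theta(Y)^{-1}Y'$. Let $Y,Y'\in\cL$, and put $P=YE$ and $P'=Y'E$. The condition $g\in\cG$ means that $\theta(P)=P'C$ for some $C\in\cL$. Observe that $P_{e_k}\in x^{-k}+\C[[x]]$, and that $P_v$ has a pole of order less than $\wt(v)$ if $v$ has at least two letters. The same holds for $P'$. Denoting by a subscript $n$ the part supported on words of weight $n$, the equation reads
\[
\sum_{k\le n}P_{e_k}(\omega x)\,\theta(e_k)_n-C_n=R_n\qquad(n\ge1),
\]
where $R_n=x^{-n}e_n+O(x^{1-n})$ only involves the $\theta(e_k)_m$ and $C_m$ with $m<n$. There is exactly one solution: $\theta(e_k)_n$ is $\omega^k$ times the coefficient of $x^{-k}$ in $R_n$, and then $C_n$ is determined and has no pole. In particular $\theta(e_n)_n=\omega^ne_n$, as required. This recursion is polynomial over $\Q$.

If $Y,Y'\in\cL E^{-1}$, then $\theta(E)\in BE\cL$ holds automatically, and we must solve $\theta(Y^{-1})=BY'^{-1}$ with $B\in\cL$. As $Y^{-1},Y'^{-1}\in E\cL$, this is the previous problem with all words reversed.
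\end{proof}

For $Y\in\cL\cup\cL E^{-1}$, the \emph{reflection} $\sigma_Y$ is the element of $\cG$ with multiplier $-1$ which fixes $Y$. By uniqueness,
\begin{equation}\label{eq:refl}
\sigma_Y^2=1,\qquad g\,\sigma_Yg^{-1}=\sigma_{gY}\quad(g\in\cG).
\end{equation}

For a non-empty word $v$ and $j\ge0$, let $y_{v,j}:\cL\to\C$ be the coefficient of $x^jv$, and give it the weight $\wt(v)+j$. Let $\cR_\Q=\Q[y_{v,j}]$ and $\cR=\C[y_{v,j}]$. The subspace $\cR_{\le k}$ of polynomials of weight $\le k$ is finite dimensional. Setting $(F|g)(Y)=F(gY)$, for $g$ with multiplier $\omega$ we have
\begin{equation}\label{eq:tri}
F|g\equiv\omega^kF\mod\cR_{\le k-1}\qquad(F\in\cR_{\le k}).
\end{equation}

\subsection{Continuation across the real line}
For $\tau\notin\R$ define
\[
Y_\tau(z):=\begin{cases}\cdots E(z+3\tau)\,E(z+2\tau)\,E(z+\tau)&\im\tau>0,\\ \cdots E(z-2\tau)^{-1}E(z-\tau)^{-1}E(z)^{-1}&\im\tau<0.\end{cases}
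\]
These products converge word by word, tend to $1$ as $\im z\to+\infty$, and satisfy
\begin{equation}\label{eq:diff}
Y_\tau(z+1)=Y_\tau(z),\qquad Y_\tau(z-\tau)=Y_\tau(z)E(z).
\end{equation}
In the first case $Y_\tau\in\cL$, and in the second $Y_\tau\in\cL E^{-1}$. The coefficient of each $x^jv$ is a power series in $q$, respectively $q^{-1}$, with rational coefficients of polynomial growth. The constant term of $Y_\tau$ is $1$, respectively $E^{-1}$.

For $\tau\in\HH$, the series $y_{v,0}(Y_\tau)$ are the brackets, and $y_{v,j}(Y_\tau)$ is a rational combination of brackets of weight $\wt(v)+j$. By Theorem~\ref{thm:HMW}, the map $F\mapsto F(Y_\tau)$ therefore sends $\cR_\Q\cap\cR_{\le k}$ onto $\mzv_{q,\le k}$.

\begin{definition}
For $\tau\notin\R$, let $H^\pm(\tau)$ be the element of $\cG$ with multiplier $\pm\tau$ such that $H^\pm(\tau)Y_\tau=Y_{-1/\tau}$.
\end{definition}

By uniqueness we have
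\begin{equation}\label{eq:stokes}
H^-(\tau)=H^+(\tau)\,\sigma_{Y_\tau}\qquad(\tau\notin\R).
\end{equation}

\begin{example}
For $\tau\in\HH$, the coefficient of $x^0e_k$ in $H^+(\tau)1$ is the period function $[k](-1/\tau)-\tau^k[k](\tau)$.
\end{example}

Let $\cO^\pm$ be the ring of holomorphic functions on $\{\tau\mid\pm\tau\notin\R_{\le0}\}$ which, on the sector $|\arg(\pm\tau)|\le3\pi/4$, are bounded by a power of $|\tau|+|\tau|^{-1}$.

\begin{proposition}\label{prop:cont}
The map $H^\pm$ extends to a $\cG$-valued map on $\{\tau\mid\pm\tau\notin\R_{\le0}\}$, all of whose coefficients lie in $\cO^\pm$.
\end{proposition}
\begin{proof}
Conjugating the coefficients of all $x^jv$ gives $H^-(\tau)=\overline{H^+(-\bar\tau)}$, so it suffices to treat $H^+$. Let $\rho=\re\tau>0$, where $\tau$ may be real.

First, we construct another solution of the second equation in~\eqref{eq:diff}. Call a function on a vertical strip \emph{tame} if, uniformly on closed substrips, it decays exponentially as $\im z\to+\infty$ and grows at most polynomially as $\im z\to-\infty$. On the strip $-\rho<\re z<1$, set $W_\emptyset=1$ and
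\[
W_{ve_k}(z):=\frac1\tau\int_{c-i\infty}^{c+i\infty}\frac{W_v(u)\,\psi_k(u)}{1-e^{2\pi i(u-z)/\tau}}\,du,
\]
where $\max(0,\re z)<c<\min(1,\re z+\rho)$. By induction, the numerator is holomorphic and tame on $0<\re u<1$. On the path, the reciprocal of the denominator is $O(\min(1,e^{\kappa\im(u-z)}))$ for every $0<\kappa\le2\pi\re(1/\tau)$. Taking $\kappa$ small, we see that the integral converges, does not depend on $c$, and is holomorphic and tame. These estimates are locally uniform in $\tau$, so it is also holomorphic in $\tau$. For $0<\re z<1$, the integrals for $W_{ve_k}(z-\tau)$ and $W_{ve_k}(z)$ have the same integrand, and the only pole between their paths is $u=z$. Its residue shows that $W=\sum_vW_v\,v$ satisfies
\[
W(z-\tau)=W(z)E(z).
\]
This equation continues $W$ meromorphically to $\C$.

Next, consider the $\tau$-periodic function
\[
E^*(z):=W(z)\,W(z+1)^{-1}=W(z)\,E(z)\,W(z+1-\tau)^{-1}.
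\]
We use the first expression for $-\rho<\re z<0$ and the second for $|\re z|<\min(1,\rho)$. On the union of these strips, whose width exceeds $\rho$, the coefficients of $E^*-1$ are tame and have no pole except $z=0$. Hence they are rational functions of $e^{2\pi iz/\tau}$ which vanish at $0$ and have no pole on the Riemann sphere except $1$. Such functions are spanned by the $\psi_k(z/\tau)$, so $E^*(z)=1+\sum_k\psi_k(z/\tau)\,e_k^*$ for certain formal $\C$-linear combinations of words $e_k^*$. By the second expression, the weight $n$ part of $E^*$ is $x^{-n}e_n+O(x^{1-n})$. Therefore $x\mapsto x/\tau$, $e_k\mapsto e_k^*$ is a substitution $\theta$ with multiplier $1/\tau$, and $\theta(E)=E^*\in WE\cL$. Thus $g_\tau:=(\theta,W)$ belongs to $\cG$. As $g_\tau^{-1}W=1$, Lemma~\ref{lem:trans} shows that $g_\tau^{-1}$ is holomorphic for $\re\tau>0$.

Now suppose also that $\tau\notin\R$, and put $V=Y_\tau W^{-1}$. By~\eqref{eq:diff}, $V$ is $\tau$-periodic and $V(z+1)=V(z)E^*(z)$. Translating $z$ by $\Z\tau$ into a closed substrip of $-\rho<\re z<1$, we see that $V(z)\to1$ as $\im(z/\tau)\to+\infty$. Iterating the difference equation gives
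\[
V(z)=\begin{cases}\cdots E^*(z-2)\,E^*(z-1)&\im\tau>0,\\ \cdots E^*(z+1)^{-1}E^*(z)^{-1}&\im\tau<0.\end{cases}
\]
In both cases $V=\theta(Y_{-1/\tau})$, that is, $Y_\tau=g_\tau Y_{-1/\tau}$. Hence $H^+(\tau)=g_\tau^{-1}$, which provides the continuation.

Finally, let $h$ be a coefficient of $H^+$. By Lemma~\ref{lem:trans} and the growth of the coefficients of $Y_\tau$, we have $h(\tau)=O\bigl((1+|\tau|^2)^n/|\im\tau|^n\bigr)$ for some integer $n$. For $s>0$, on the circle $|\tau-s|=s/2$ we have $|(\tau-s)^2-s^2/4|=s\,|\im\tau|$. The maximum principle for $((\tau-s)^2-s^2/4)^nh(\tau)$ gives $h(\tau)=O((s+s^{-1})^n)$ for $|\tau-s|\le s/4$. These discs cover a sector around $\R_{>0}$, and in the rest of $|\arg\tau|\le3\pi/4$ the first estimate suffices.
\end{proof}

\section{Functions of degree $-\infty$}\label{sec:kernel}
\subsection{Relations and reflections}
Let $J\subset\cR$ be the ideal of all $F$ with $F(Y_\tau)=0$ on $\HH$, and let $\cX\subset\cL$ be its zero set. Then $J$ is the ideal of $\cX$, and
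\[
\cA:=\cR/J=\mzv_q\otimes\C,\qquad\cA_{\le k}:=\mzv_{q,\le k}\otimes\C .
\]
We regard elements of $\cA$ as functions both on $\HH$ and on $\cX$.

\begin{lemma}\label{lem:sep}
If $\Phi\in\cO^\pm\otimes\cR$ satisfies $\Phi(\tau,Y_\tau)=0$ for all $\tau\in\HH$, then $\Phi(\tau,Y)=0$ for all $\tau$ and all $Y\in\cX$.
\end{lemma}
\begin{proof}
Modulo $J$, write $\Phi=\sum_jh_j\otimes F_j$ with linearly independent series $F_j(Y_\tau)=\sum_na_{j,n}q^n$. It suffices to show that every $\varphi_n=\sum_ja_{j,n}h_j$ vanishes. If $\varphi_n$ is the first one that does not, then $\varphi_n(iy)=O(e^{-y})$ as $y\to+\infty$. For large $m$, the function $\varphi(\tau)=\tau^m(1\pm\tau)^{-2m}\varphi_n(\tau)$ is bounded and holomorphic on the half plane $\pm\re\tau>0$. A non-zero function of this kind satisfies $\int_\R\log|\varphi(iy)|\frac{dy}{1+y^2}>-\infty$, which contradicts the exponential decay.
\end{proof}

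\begin{lemma}\label{lem:stable}
The elements $H^\pm(\tau)$ and the reflections $\sigma_Y$ with $Y\in\cX$ map $\cX$ onto itself.
\end{lemma}
\begin{proof}
For $F\in J$ and $\tau\in\HH$ we have $F(H^\pm(\tau)Y_\tau)=F(Y_{-1/\tau})=0$. By Lemma~\ref{lem:sep}, every $H^\pm(\tau)$ maps $J$ into itself. It maps $J$ onto itself, because the spaces $J\cap\cR_{\le k}$ are finite dimensional. By~\eqref{eq:stokes}, $\sigma_{Y_\tau}$ then preserves $\cX$ for $\tau\in\HH$. So for $F\in J$ and $Y'\in\cX$, the polynomial $Y\mapsto F(\sigma_YY')$ lies in $J$, and hence vanishes on $\cX$.
\end{proof}

All these elements therefore act on $\cA$ by automorphisms, and~\eqref{eq:tri} holds with $\cA$ in place of $\cR$. Let $\cU\subset\cG$ be the group generated by the products $\sigma_Y\sigma_{Y'}$ with $Y,Y'\in\cX$. Its elements have multiplier $1$.

\begin{proposition}\label{prop:inv}
Every $\cU$-invariant element of $\cA$ lies in $\QM\otimes\C$.
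\end{proposition}
\begin{proof}
Let $\cB$ be the algebra of invariants, and $\cB_k=\cB\cap\cA_{\le k}$. Since $\sigma_YY'=\sigma_Y\sigma_{Y'}Y'$, the algebra $\cB$ consists of the functions on $\cX$ which are fixed by all $\sigma_Y$ with $Y\in\cX$. So $\cB$ is stable under $H^\pm(\tau)$ by~\eqref{eq:refl}, and $\cB_k=\cB_{k-1}$ for odd $k$ by~\eqref{eq:tri}. For $\tau$ in either half plane, the involution $\sigma_{Y_\tau}=H^+(\tau)^{-1}H^-(\tau)$ thus preserves $\cB$ and acts trivially on each $\cB_k/\cB_{k-1}$. A unipotent involution is trivial, so $H^+(\tau)$ and $H^-(\tau)$ agree on $\cB_k$. By Proposition~\ref{prop:cont}, their matrix entries on $\cB_k$ are holomorphic on $\C^\times$ and of polynomial growth at $0$ and $\infty$. They are therefore Laurent polynomials.

In this proof, $\QM_j$ and $\QM_{\le j}$ denote the complex quasimodular forms of weight $j$ and of mixed weight $\le j$. We show $\cB_k\subset\QM_{\le k}$ by induction, starting from $\cB_0=\C$. Let $k\ge2$ be even and $F\in\cB_k$. By~\eqref{eq:tri} and the induction hypothesis,
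\[
R(\tau):=\tau^{-k}F(-1/\tau)-F(\tau)\ \in\ \QM_{\le j}[\tau,\tau^{-1}]
\]
with $j=k-2$. We claim that, for any $1$-periodic $F$ with this property and any even $0\le j\le k-2$, one can lower $j$ by $2$ by subtracting an element of $\QM_{\le k}$ from $F$. Repeating this we reach $R=0$, that is, a modular form of weight $k$, which completes the induction.

To prove the claim, note that the periodicity of $F$ gives
\begin{equation}\label{eq:period}
R(\tau)=-\tau^{-k}R\Bigl(-\frac1\tau\Bigr),\qquad R(\tau)=R(\tau+1)+(\tau+1)^{-k}R\Bigl(\frac\tau{\tau+1}\Bigr).
\end{equation}
Write $R\equiv\sum_ih_iF_i$ modulo $\QM_{\le j-2}[\tau,\tau^{-1}]$, where the $F_i$ form a basis of $\QM_j$. Quasimodular forms transform like modular forms up to terms of lower weight with coefficients in $\C[\tau]$, and $\C$-linearly independent periodic functions stay independent over $\C(\tau)$. Hence each Laurent polynomial $h=h_i$ satisfies~\eqref{eq:period} with $n=k-j\ge2$ in place of $k$. The solutions are known by work of Knopp \cite{K}, and are found as follows. The second equation gives $h(\tau+1)-h(\tau)=O(\tau^{-n})$ at infinity. So, if $\alpha$ is the constant term of $h$, then $h-\alpha(1-\tau^{-n})$ only contains powers $\tau^m$ with $m\le1-n$. By the first equation its exponents are symmetric under $m\mapsto-n-m$, so also $m\ge-1$. Therefore
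\[
h=\alpha(1-\tau^{-n})+\beta\tau^{-1},\qquad\text{with }\beta=0\text{ unless }n=2 .
\]
Modulo $\QM_{\le j-2}[\tau,\tau^{-1}]$, adding $F_i$ to $F$ adds $(\tau^{-n}-1)F_i$ to $R$. If $n=2$, adding $G\in\QM_k$ to $F$ adds $-\frac1{4\pi i\tau}\frac{\partial G}{\partial G_2}$ to $R$. As $\frac{\partial}{\partial G_2}:\QM_k\to\QM_{k-2}$ is surjective, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gen}
Every $\cU$-stable ideal $\mathfrak a\subset\cR$ is generated by $\cU$-invariant elements.
\end{lemma}
\begin{proof}
Let $\cG_1\subset\cG$ be the subgroup of elements with multiplier $1$. By Lemma~\ref{lem:trans}, the map $g\mapsto g1$ identifies $\cG_1$ with $\cL$, and multiplication and inversion are polynomial. So $\cR$ is a Hopf algebra, on which $\cG_1$ acts by left translation. A given $F\in\mathfrak a$ lies in a finitely generated Hopf subalgebra \cite[Section~3.3]{W}, the coordinate ring of a linear algebraic group $\mathbf N$. The image of $\cG_1$ in $\mathbf N$ is dense and acts unipotently by~\eqref{eq:tri}, so $\mathbf N$ is unipotent. Let $\mathbf U\subset\mathbf N$ be the Zariski closure of the image of $\cU$.

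There is a morphism $\varpi:\mathbf N\to\mathbf U$ with $\varpi(un)=u\,\varpi(n)$ for $u\in\mathbf U$. Indeed, by nilpotency there is a chain $\operatorname{Lie}\mathbf U=\mathfrak n_0\subset\dots\subset\mathfrak n_s=\operatorname{Lie}\mathbf N$ in which each term is an ideal of codimension one in the next. For $\nu_i\in\mathfrak n_i\setminus\mathfrak n_{i-1}$, the map $(u,c_1,\dots,c_s)\mapsto u\,e^{c_1\nu_1}\cdots e^{c_s\nu_s}$ is an isomorphism of varieties $\mathbf U\times\C^s\to\mathbf N$, and we let $\varpi$ be the first projection.

The span of the $\cU$-translates of $F$ is a finite-dimensional, $\mathbf U$-stable subspace of $\mathfrak a$. Writing a basis as a column vector $\mathbf F$, we have $\mathbf F(un)=\varrho(u)\mathbf F(n)$ for an algebraic representation $\varrho$ of $\mathbf U$. The entries of $\mathbf F_0(n):=\varrho(\varpi(n))^{-1}\mathbf F(n)$ are invariant and lie in $\mathfrak a$. Since $\mathbf F=(\varrho\circ\varpi)\,\mathbf F_0$, the ideal they generate contains $F$.
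\end{proof}

\subsection{Vanishing expansions}
Call $F\in\cR$ \emph{flat} if $F(Y_{iy})=O(y^K)$ as $y\to0^+$, for every $K$. For $F\in\cR_\Q$ this means that $F(Y_\tau)\in\ker\As$.

We use two classical results on the sectors $\Sigma^\pm=\{|\tau|>1,\ |\arg(\pm\tau)|<3\pi/4\}$; see \cite[Chapter~5]{LR}. Let $\kappa^\pm$ be holomorphic functions of polynomial growth on $\Sigma^\pm$, with $\kappa^+-\kappa^-=O(e^{-c|\tau|})$ on $\Sigma^+\cap\Sigma^-$ for some $c>0$. By the Ramis--Sibuya theorem, $\kappa^+$ and $\kappa^-$ have a common Gevrey-$1$ asymptotic expansion in $\C\ls{1/\tau}$. By Watson's lemma, both functions vanish if this expansion is zero, since the sectors have opening greater than $\pi$.

\begin{lemma}\label{lem:flat}
For either sign, $F\in\cR$ is flat if and only if $F(H^\pm(\tau)1)=0$ for all $\tau$.
\end{lemma}
\begin{proof}
As $\tau=iy\to i\infty$, we have $F(Y_{-1/\tau})=F(H^\pm(\tau)Y_\tau)=F(H^\pm(\tau)1)+O(e^{-y})$. This shows that the condition is sufficient.

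Conversely, let $F\in\cR_{\le k}$ be flat. We regard elements of $\cG$ as matrices acting on the dual space of $\cR_{\le k}$, and denote evaluation at $1\in\cL$ by $\mathrm{ev}$. Put $\sigma=\sigma_1$ and $\sigma'=\sigma_{E^{-1}}$. By~\eqref{eq:tri}, $\sigma'\sigma=e^{2\pi i\nu}$ for a nilpotent matrix $\nu$. Define
\[
K^+(\tau)=H^+(\tau)\,e^{-\nu\log\tau},\qquad K^-(\tau)=H^-(\tau)\,\sigma\,e^{-\nu\log\tau},
\]
with $\arg\tau\in(-\frac{3\pi}4,\frac{3\pi}4)$ on $\Sigma^+$ and $\arg\tau\in(\frac\pi4,\frac{7\pi}4)$ on $\Sigma^-$. On the upper component of $\Sigma^+\cap\Sigma^-$, the two logarithms agree and $\sigma_{Y_\tau}-\sigma$ is exponentially small. On the lower component, they differ by $2\pi i$ and $\sigma_{Y_\tau}-\sigma'$ is exponentially small. By~\eqref{eq:stokes}, $K^+-K^-$ is exponentially small on both. So $K^+$ and $K^-$ have a common asymptotic expansion $\widehat K$. Since $\sigma1=1$,
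\[
F(H^\pm(\tau)1)=\sum_j\frac{\log^j\tau}{j!}\,\bigl(K^\pm(\tau)\,\nu^j\,\mathrm{ev}\bigr)(F).
\]
On the positive imaginary axis, the left-hand side decays faster than every power of $\tau$. Hence each series $(\widehat K\nu^j\,\mathrm{ev})(F)$ is zero, and by Watson's lemma every term on the right vanishes.
\end{proof}

\begin{proposition}\label{prop:flat}
If $F\in\cR$ is flat and $Y\in\cX$, then $F|\sigma_Y$ is flat.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:flat} and~\eqref{eq:stokes}, we have $F(H^+(\tau)\sigma_{Y_\tau}1)=F(H^-(\tau)1)=0$ for $\tau\in\HH$. Lemma~\ref{lem:sep} gives $F(H^+(\tau)\sigma_{Y'}1)=0$ for all $\tau$ and all $Y'\in\cX$. By Lemma~\ref{lem:stable} we may take $Y'=H^+(\tau)^{-1}Y$. Then~\eqref{eq:refl} yields $F(\sigma_YH^+(\tau)1)=0$ for all $\tau$, and we apply Lemma~\ref{lem:flat} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(i)}]
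We first treat quasimodular forms. As $\pi$ is transcendental, $\zeta(2)/t^2$ and $1/t$ are algebraically independent over $\Q$. By~\eqref{eq:eis}, $\As(G_2)$ is therefore transcendental over the image of $\Q[G_4,G_6]$. The Eisenstein series of weights $4$ and $6$ with constant term $1$ are sent to the square and the cube of $-4\pi^2/t^2$, so the relations between their images are generated by $\Delta$. Hence $\ker\As\cap\QM=\Delta\QM$.

Let $\mathfrak a\subset\cR$ be the $\C$-span of the flat elements of $\cR_\Q$. It is an ideal, and its image in $\cA$ is $\ker\As\otimes\C$. We check that it is $\cU$-stable. Let $F\in\cR_\Q$ be flat. By Lemma~\ref{lem:trans} we can write $F|\sigma_Y=\sum_iP_i(Y)F_i$ for $Y\in\cX$, with $P_i,F_i\in\cR_\Q$. We may assume that the series $P_i(Y_\tau)\in\Q[[q]]$ are linearly independent over $\Q$, and hence over $\C$. Then each $F_i$ is a $\C$-linear combination of elements $F|\sigma_Y$ with $Y\in\cX$, so it is flat by Proposition~\ref{prop:flat}. Thus $F|\sigma_Y\in\mathfrak a$.

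By Lemma~\ref{lem:gen} and Proposition~\ref{prop:inv}, the ideal $\ker\As\otimes\C$ is generated by its intersection with $\QM\otimes\C$, which is $\Delta\QM\otimes\C$. This proves $\ker\As=\Delta\mzv_q$.

It remains to bound the weight. The automorphism $H^+(2)$ acts on $\cA_{\le m}/\cA_{\le m-1}$ by $2^m$. So it is diagonalizable, and $\cA_{\le m}$ is the sum of the eigenspaces for $1,2,\dots,2^m$. By Lemma~\ref{lem:sep}, the identity $\Delta(-1/\tau)=\tau^{12}\Delta(\tau)$ implies $\Delta|H^+(2)=2^{12}\Delta$. Multiplication by $\Delta$ thus embeds the eigenspace for $2^m$ in the one for $2^{m+12}$. Consequently, $\Delta F\in\mzv_{q,\le k}$ with $F\in\mzv_q$ implies $F\in\mzv_{q,\le k-12}$.
\end{proof}

\begin{remark}
The only transcendence result used in the proof of Theorem~\ref{thm:main} is that of $\pi$. Since $\MS_{\le k}$ is finite dimensional, the finite degrees of its elements are bounded below in terms of $k$. Our argument does not give an explicit bound.
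\end{remark}

\end{document}
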